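\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Single measurements and general nonlinearities]{Calder\'on problem for nonlocal viscous wave equations: Single measurements and general nonlinearities}
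\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of lower order terms in the equation
$\p_t^2u+\fl\p_tu+\fl u+f=0$ from partial exterior data, for non-integer $s>0$.
We show that the Cauchy data determine a Carath\'eodory nonlinearity
$f(x,t,u,\p_tu)$ for all values of its arguments. No homogeneity,
differentiability or sign condition is imposed. No growth condition is imposed
either if $s<1$ or $s>(n-1)/2$, which covers every $s$ in dimensions $n\le3$. For
the remaining orders we allow critical growth. The main tool is a Runge
approximation theorem for the nonlinear equation itself. We also show that one
explicit measurement determines every potential in $L^2(0,T;L^p(\Omega))$ with
$p>1$ and $p\ge n/2s$, and that one measurement determines a locally Lipschitz
nonlinearity $f(x,u)$ on all of $\Omega\times\R$, given a bound for its growth.
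For a nonlinearity $f(x,t,u)$, countably many inputs with a common spatial
profile suffice, and finitely many never do.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ghosh, Salo and Uhlmann \cite{GSU20} proved that a bounded potential $q$ in the
equation $(\fl+q)u=0$ is determined by the exterior Dirichlet to Neumann (DN)
map, even if the data are restricted to arbitrary open sets. Their argument
rests on the unique continuation property (UCP) of the fractional Laplacian and
on the Runge approximation that follows from it. The result was extended to
potentials in $L^{n/2s}$ in \cite{RS20}, to a single measurement in
\cite{GRSU20}, and to nonlocal wave equations in \cite{KLW22}.

Throughout this article $\Omega\subset\R^n$ is a bounded Lipschitz domain,
$\Omega_e=\R^n\setminus\overline\Omega$, $T>0$, and $s>0$ is not an integer. We
fix nonempty open sets $W_1,W_2\subset\Omega_e$ and write $U_T=U\times(0,T)$.
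All coefficients and data are real valued. We consider the perturbed
\emph{nonlocal viscous wave equation}
\begin{equation}\label{eq:main}
\begin{cases}
Lu+f(x,t,u,\p_tu)=0&\text{in }\Omega_T,\\
u=\varphi&\text{in }(\Omega_e)_T,\\
u(0)=\p_tu(0)=0&\text{in }\Omega,
\end{cases}
\qquad L=\p_t^2+\fl\p_t+\fl .
\end{equation}
The input $\varphi$ is supported in $W_1$, and one measures
\[
\cN u=\big(\fl u+\fl\p_tu\big)\big|_{(W_2)_T}.
\]
When the solution is unique, the partial DN map is $\Lambda_f\varphi=\cN u$. We
write $\Lambda_q$ if $f=q(x,t)u$. Zimmermann \cite{Z24} introduced this inverse
problem and proved the following two results.
\begin{enumerate}[(Z1)]
\item The values of $\Lambda_q$ on all of $C_c^\infty((W_1)_T)$ determine
$q\in L^\infty(0,T;L^p(\Omega))$, if $q$ is weakly continuous in time, $p\ge2$
and $p\ge n/s$ (with $p>2$ if $2s=n$).
\item The values of $\Lambda_f$ on all small inputs determine $f=f(x,u)$, if $f$
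is $C^1$ and $(r+1)$-homogeneous in $u$, $|\p_uf|\lesssim|u|^r$, $0<r\le2$, and
$r\le2s/(n-2s)$ in the case $2s<n$.
\end{enumerate}
Later work on nonlocal wave equations, reviewed in Section~\ref{sec:related},
recovers sums of homogeneous terms or Taylor coefficients at $u=0$. We address
two questions that this leaves open.

\begin{question}
Do the exterior data determine a nonlinearity that has no special structure?
\end{question}
\begin{question}
How many measurements are needed?
\end{question}

\subsection{Main results}

Fix any $g\in C_c^\infty(W_1)\setminus\{0\}$. For a signal $\theta=\theta(t)$ we
write $\theta g$ for the input $\theta(t)g(x)$. The lacunary series
\begin{equation}\label{eq:rough}
\theta_*(t)=\sum_{k\ge1}k!\,2^{-k^2}\sin\big(2^{k^2}t\big)
\end{equation}
is H\"older continuous of every order less than one. The map $\Lambda_q$ extends
by continuity from $C_c^\infty((W_1)_T)$ to the input $\theta_*g$, see
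Proposition~\ref{prop:linear}.

\begin{theorem}[Linear perturbations from one measurement]\label{thm:linear}
Let $q_1,q_2\in L^2(0,T;L^p(\Omega))$, where $p>1$ and $p\ge n/2s$.
\begin{enumerate}[(i)]
\item If $\Lambda_{q_1}(\theta_*g)=\Lambda_{q_2}(\theta_*g)$, then $q_1=q_2$
a.e.\ in $\Omega_T$.
\item The same holds with the smooth signal $e^{\lambda t-1/t}$ in place of
$\theta_*$, for all $\lambda\in\R$ outside a countable set that does not depend
on $q_2$.
\end{enumerate}
\end{theorem}

Part (i) contains (Z1). It replaces the DN map by one of its values, needs no
continuity in time, and lowers $n/s$ to $n/2s$. For $2s<n$ the latter is the
endpoint exponent for which multiplication by $q(t)$ maps
$\widetilde H^s(\Omega)$ to $H^{-s}(\Omega)$.

We turn to nonlinear perturbations. We call the order $s$ \emph{exceptional} if
\[
1<s\le\frac{n-1}2 .
\]
There are no exceptional orders for $n\le3$. If $2s<n$, we put $m=2n/(n-2s)$ and
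$m'=2n/(n+2s)$. A function $f\colon\Omega_T\times\R^2\to\R$ is
\emph{Carath\'eodory} if it is measurable in $(x,t)$ and, for a.e.\ $(x,t)$,
continuous in the remaining variables $(\tau,\rho)$.

\begin{assumption}\label{ass}
The function $f$ is Carath\'eodory and one of the following holds.
\begin{enumerate}[(A)]
\item The order $s$ is not exceptional, and there is a finite $p\ge2$ with
$p>1+n/2s$ such that
$\sup_{|\tau|+|\rho|\le R}|f(\cdot,\tau,\rho)|\in L^p(\Omega_T)$ for every $R>0$.
\item One has $2s<n$ and
$|f(x,t,\tau,\rho)|\le c(x,t)+C_f(|\tau|^{m-1}+|\rho|)$ for some $C_f\geq0$ and
$c\in L^2(0,T;L^{m'}(\Omega))$.
\end{enumerate}
\end{assumption}

In this generality \eqref{eq:main} may have no solution or several, so we use
Cauchy data. Let $\cI$ be the space of smooth functions on $\R^n\times[0,T]$
with compact support in $W_1\times(0,T]$, and put
\[
\mathcal C_f=\{(\varphi,\cN u)\,;\ \varphi\in\cI,\ u\text{ solves
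\eqref{eq:main} on }[0,T]\}.
\]
Solutions are understood as in Definition~\ref{def:sol}.

\begin{theorem}[Uniqueness of general nonlinearities]\label{thm:general}
Let $f_1$ satisfy Assumption~\ref{ass} and let $f_2$ be any Carath\'eodory
function. If $\mathcal C_{f_1}\subset\mathcal C_{f_2}$, then
\[
f_1(x,t,\tau,\rho)=f_2(x,t,\tau,\rho)\quad\text{for a.e.\ }(x,t)\in\Omega_T
\text{ and all }(\tau,\rho)\in\R^2 .
\]
\end{theorem}

Unless $s$ is exceptional, this covers every Carath\'eodory function that is
bounded on bounded sets. In particular, a source, a potential, a damping
coefficient and terms such as $c(x,t)e^u$, $c(x,t)|u|^{1/2}$ or
$c(x,t)(\p_tu)^3$ are recovered at the same time.

Far fewer data are needed for Lipschitz nonlinearities. Let
$\Gamma\colon[0,\infty)\to[1,\infty)$ be nondecreasing. If $s$ is exceptional,
we only allow $\Gamma(R)=(1+R)^{m-2}$. Let $\cL_\Gamma$ be the class of
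Carath\'eodory functions $f(x,t,\tau)$ such that $f(x,t,0)=0$ and, for some
constant $C_f$ and a.e.\ $(x,t)$,
\[
|f(x,t,\tau)-f(x,t,\tilde\tau)|\le C_f\,\Gamma(R)\,|\tau-\tilde\tau|
\quad\text{whenever }|\tau|,|\tilde\tau|\le R .
\]
For such $f$, the measurement $\Lambda_f(\theta g)$ is well defined as long as
the solution exists, see Section~\ref{sec:wp-nonlinear}.

\begin{theorem}[Nonlinear perturbations from few measurements]\label{thm:few}
\leavevmode
\begin{enumerate}[(i)]
\item There is a signal $\theta\in C_c^\infty((0,T))$ with the following
property. Let $f_1,f_2\in\cL_\Gamma$ be independent of $t$. Then there is
$\eps_0>0$ such that for $0<\eps<\eps_0$ both solutions with input
$\eps\theta g$ exist on $[0,T)$. If
\begin{equation}\label{eq:one}
\Lambda_{f_1}(\eps\theta g)=\Lambda_{f_2}(\eps\theta g)
\end{equation}
for one such $\eps$, then for a.e.\ $x\in\Omega$ the functions $f_1(x,\cdot)$
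and $f_2(x,\cdot)$ agree near $0$. In particular, $f_1=f_2$ if both are
positively homogeneous in $\tau$, or both are real analytic in $\tau$.
\item For every $\Gamma$ there is a signal $\theta\in C^\infty([0,T))$ for which
the statement in (i) holds with the stronger conclusion
\[
f_1(x,\tau)=f_2(x,\tau)\quad\text{for a.e.\ }x\in\Omega\text{ and all }\tau\in\R .
\]
One explicit signal works for all $\Gamma$ of polynomial growth.
\item There is a sequence $(\theta_k)\subset C_c^\infty((0,T))$ with the
following property. Let $f_1,f_2\in\cL_\Gamma$, possibly depending on $t$. If,
for every $k$, the measurements $\Lambda_{f_1}(\theta_kg)$ and
$\Lambda_{f_2}(\theta_kg)$ agree as long as both solutions exist, then
$f_1(x,t,\cdot)=f_2(x,t,\cdot)$ for a.e.\ $(x,t)\in\Omega_T$.
\end{enumerate}
\end{theorem}

Part (i) contains (Z2), see Remark~\ref{rem:Z2}. Parts (ii) and (iii) are sharp
in the following sense: the signal in (ii) cannot be replaced by finitely many
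inputs from $\cI$, and the sequence in (iii) cannot be finite
(Proposition~\ref{prop:sharp}).

\begin{remark}
Two points remain open here. First, we do not know whether the growth
restriction can be removed for exceptional orders. Our proof would need
$L^\infty$ bounds for the Dirichlet heat semigroup of $\fl$ on Lipschitz domains
in that range. Second, we do not know whether a fixed smooth signal can replace
$\theta_*$ in Theorem~\ref{thm:linear}(i) for all potentials at once.
\end{remark}

\subsection{Related work and method of proof}\label{sec:related}

For the undamped nonlocal wave equation, Lin, Tyni and Zimmermann recovered
homogeneous \cite{LTZ1} and then polyhomogeneous nonlinearities \cite{LTZ2}.
A damping coefficient is recovered together with the nonlinearity in \cite{Zd}.
Derivatives of the nonlinearity at $u=0$ are determined in \cite{KMS} and, for
third order equations, in \cite{FYZ}, which also treats finite sums of powers
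with time-dependent coefficients. For weakly viscous equations, the recent
papers \cite{Z26a,Z26b} determine a potential and the coefficient of a power
type damping term. Kian and Uhlmann \cite{KU26} recover time-dependent
coefficients of a linear wave equation with nonlocal attenuation. These
uniqueness theorems use infinitely many inputs, and the nonlinear ones concern
structured nonlinearities or their jets. To our knowledge,
Theorems~\ref{thm:linear}, \ref{thm:general} and \ref{thm:few} have no earlier
counterpart for nonlocal wave equations.

Our starting point is known: by the UCP, one measurement determines the
corresponding solution $u$. We take this step from \cite[Section 4.2]{Z24}, and
it goes back to \cite{GRSU20}. Hence $f$ is determined at the values that
solutions attain, as in the elliptic result of Lai and Lin \cite{LL19}. Our task
is to show that enough values are attained.

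For Theorem~\ref{thm:linear} we must show that $u\ne0$ a.e. In the elliptic
problem with bounded potentials, \cite{GRSU20} uses unique continuation from
sets of positive measure and requires $s\ge1/4$. We use no result of that kind.
Instead, $\p_tu$ inherits the roughness of $\theta_*$ at almost every point of
$\Omega$, and so it cannot vanish on a set of positive measure.

For Theorem~\ref{thm:general} we use that exterior inputs generate a dense set
of interior sources. A suitable input therefore cancels the nonlinearity up to a
small error, and we find it by Schauder's theorem. Fixed point arguments under
such a range condition are classical in control theory, see Naito \cite{Na87}.
Approximate controllability of the linear equation from the exterior is due to
Warma and Zamorano \cite{WZ}.

For Theorem~\ref{thm:few} we use that the response to a short pulse is, to
leading order, independent of $f$. Specially designed inputs have been used to
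obtain uniqueness from one measurement for other equations in \cite{FK,KLLY}.
For the local wave equation, S\'a Barreto and Stefanov \cite{SS} recover general
nonlinearities with high frequency solutions.

\subsection{Organization of the article}

Section~\ref{sec:prelim} collects the facts about $\fl$ that we need.
Section~\ref{sec:wp} treats the forward problem. Theorem~\ref{thm:linear} is
proved in Section~\ref{sec:linear}, and Theorems~\ref{thm:general} and
\ref{thm:few} are proved in Section~\ref{sec:nonlinear}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sobolev spaces and unique continuation}

The operator $\fl$ is the Fourier multiplier with symbol $|\xi|^{2s}$. For a
bounded open set $D$, let $\widetilde H^s(D)$ be the closure of $C_c^\infty(D)$
in $H^s(\R^n)$. Let $A_D$ be the positive self-adjoint operator on $L^2(D)$
associated with the form
\[
\cE(\phi,\psi)=\langle(-\Delta)^{s/2}\phi,(-\Delta)^{s/2}\psi\rangle_{L^2(\R^n)},
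\qquad\phi,\psi\in\widetilde H^s(D).
\]
We abbreviate $A=A_\Omega$, $V=\widetilde H^s(\Omega)$, $H=L^2(\Omega)$ and
$V^*=H^{-s}(\Omega)$. Elements of $V$ and $H$ are extended by zero to $\R^n$.
Constants may always depend on $n,s,\Omega,T$ and $g$. We also put
\[
b=\fl g\in\bigcap_{r\in\R}H^r(\R^n).
\]

\begin{proposition}[UCP, {\cite[Theorem 1.2]{GSU20}, \cite{CMR21}}]
If $u\in H^r(\R^n)$ for some $r\in\R$, and $u=\fl u=0$ in a nonempty open set,
then $u=0$.
\end{proposition}

\begin{lemma}\label{lem:b}
One has $b\neq0$ a.e.\ in $\Omega$. Moreover,
$\{\fl\psi|_\Omega\,;\,\psi\in C_c^\infty(W_1)\}$ is dense in $L^p(\Omega)$ for
$1<p<\infty$.
\end{lemma}

\begin{proof}
Outside $\supp g$, the function $b$ is a constant multiple of
$|\cdot|^{-n-2s}*g$, so it is real analytic in $\Omega$. It does not vanish
identically in $\Omega$, by the UCP. This gives the first claim. If
$h\in L^{p'}(\Omega)$ annihilates the set in the second claim, then its zero
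extension lies in $H^{-n}(\R^n)$ and satisfies $h=\fl h=0$ in $W_1$. Hence
$h=0$.
\end{proof}

\subsection{The Dirichlet heat semigroup}

There is no maximum principle for $s>1$. As a substitute we combine conjugation
by weights, in the spirit of Davies \cite{Da95}, with the translation method of
Savar\'e \cite{Sa98}. The latter was applied to $\fl$ with $s<1$ in \cite{BN23}.

\begin{lemma}\label{lem:heat}
Let $0<t\le T$. If $s$ is not exceptional, then
\begin{equation}\label{eq:heat}
\|e^{-tA}h\|_{L^\infty(\Omega)}\le Ct^{-\frac n{2sp}}\|h\|_{L^p(\Omega)},
\qquad2\le p\le\infty .
\end{equation}
If $s$ is exceptional, then
$\|e^{-tA}h\|_{L^m(\Omega)}\le C\|h\|_{L^\infty(\Omega)}$.
\end{lemma}

\begin{proof}
For $s<1$ the kernel of $e^{-tA}$ is nonnegative and bounded by that of
$e^{-t\fl}$ on $\R^n$ (see e.g.\ \cite{BGR10}), and \eqref{eq:heat} follows. Let
$s>1$. Put $r=t^{1/2s}$, $D=r^{-1}\Omega$ and $h_r(x)=h(rx)$, so that
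\begin{equation}\label{eq:scale}
(e^{-tA}h)(rx)=(e^{-A_D}h_r)(x).
\end{equation}
Fix $y\in\R^n$ and let $\omega(x)=\langle x-y\rangle^{-n/2-s}$. The constants
below do not depend on $t$ or $y$.

\emph{Step 1: a commutator bound.} We claim that $S=\omega\fl\omega^{-1}-\fl$
extends to a bounded map $H^s(\R^n)\to H^{1-s}(\R^n)$. Split $|\xi|^{2s}$ with a
smooth cutoff into a symbol in $S^{2s}_{1,0}$ and a compactly supported part.
The weights $\omega^{\pm1}$ are temperate and satisfy
$|\p^\alpha\omega^{\pm1}|\le C_\alpha\omega^{\pm1}$. So the first part
contributes an operator of order $2s-1$, by the symbolic calculus
\cite[Section 18.5]{Ho}. The second part is convolution with a kernel bounded by
$Ck$, where $k(x)=\langle x\rangle^{-n-2s}$. Since $k*\omega^2\le C\omega^2$,
the Cauchy--Schwarz inequality gives
\[
\int(k*|\psi|)^2\omega^2\,dx\le C\int(k*|\psi|^2)\,\omega^2\,dx
\le C\int|\psi|^2\omega^2\,dx .
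\]
Thus the second part contributes a bounded operator on $L^2(\R^n)$, and the
claim follows. The same splitting shows that
$[\fl,\chi]\colon H^s(\R^n)\to H^{1-s}(\R^n)$ is bounded for
$\chi\in C_c^\infty(\R^n)$.

\emph{Step 2: a weighted estimate.} The operator $\omega A_D\omega^{-1}$ is
associated with the form $\cE(\phi,\psi)+\langle S\phi,\psi\rangle$ on
$\widetilde H^s(D)$. By Step 1 this form is bounded and satisfies G\aa rding's
inequality, with uniform constants. The corresponding semigroup is therefore
analytic, with uniform bounds. For $\phi=\omega e^{-A_D}h_r$ and
$N=\|\omega h_r\|_{L^2(D)}$ we obtain
$\|\phi\|_{H^s}+\|\omega A_D\omega^{-1}\phi\|_{L^2}\le CN$. Using Step 1 again,
\begin{equation}\label{eq:phi}
\|\phi\|_{H^s}\le CN,\qquad|\cE(\phi,\psi)|\le CN\|\psi\|_{H^{s-1}}
\quad\text{for all }\psi\in\widetilde H^s(D).
\end{equation}
If $s$ is exceptional, Sobolev's inequality now gives
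$\|e^{-A_D}h_r\|_{L^m(B_1(y))}\le C\|h\|_{L^\infty}$. Since $D$ is covered by
$Cr^{-n}$ unit balls, the last assertion of the lemma follows from
\eqref{eq:scale}.

\emph{Step 3: the case $s>(n-1)/2$.} The domain $\Omega$ is Lipschitz and
$r\le T^{1/2s}$. Hence there are $d>0$ and an open cone, both independent of $t$
and $y$, such that a rotated copy $\Sigma$ of this cone satisfies
\[
(D\cap B_{2d}(y))+\eta\subset D\quad\text{for all }\eta\in\Sigma\cap B_d(0).
\]
Let $\chi$ be the translate to $y$ of a fixed function in $C_c^\infty(B_{2d}(0))$
that equals $1$ on $B_d(0)$. By the commutator bound, $\phi_1=\chi\phi$ also
satisfies \eqref{eq:phi}. For $\eta\in\Sigma\cap B_d(0)$, the function
$\psi=\phi_1-\phi_1(\cdot-\eta)$ belongs to $\widetilde H^s(D)$. Translation
invariance of $\cE$ yields
\[
\cE(\psi,\psi)=2\cE(\phi_1,\psi)\le CN\|\psi\|_{H^{s-1}}\le CN^2|\eta| .
\]
In Fourier variables,
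$\int|\xi|^{2s}|1-e^{-i\eta\cdot\xi}|^2|\hat\phi_1|^2\,d\xi\le CN^2|\eta|$.
Choose $0<\delta<1/2$ with $s+\delta>n/2$. By scaling,
\[
\int_{\Sigma\cap B_d(0)}|1-e^{-i\eta\cdot\xi}|^2|\eta|^{-n-2\delta}\,d\eta
\ge c|\xi|^{2\delta}\quad\text{for }|\xi|\ge1 .
\]
Integrating the previous bound against $|\eta|^{-n-2\delta}$, we get
$\|\phi_1\|_{H^{s+\delta}}\le CN$, and so $\|\phi_1\|_{L^\infty}\le CN$. Since
$\omega\in L^2\cap L^\infty$, we have
$N\le C\|h_r\|_{L^p}=Cr^{-n/p}\|h\|_{L^p}$. As $y$ was arbitrary,
\eqref{eq:heat} follows.
\end{proof}

\subsection{Interior regularity in time}

\begin{lemma}\label{lem:interior}
Let $1<\kappa\le2$ and $y\in L^2(\R^n_T)$. If the restriction of $(\p_t+\fl)y$
to $\Omega_T$ lies in $L^\kappa(\Omega_T)$, then
$\p_ty\in L^\kappa_{\rm loc}(\Omega_T)$.
\end{lemma}

\begin{proof}
Put $Q=1+\fl$ and $P=\p_t+Q$. After multiplying by a cutoff in time, we may
assume $y\in L^2(\R^{n+1})$ and $Py\in L^\kappa(\Omega\times\R)$. Let $\cM$ be
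the Fourier multiplier on $\R^{n+1}$ with symbol
\[
a(\xi,\zeta)=\frac{i\zeta}{i\zeta+1+|\xi|^{2s}},\qquad
|\p_\zeta^j\p_\xi^\alpha a|\le C_{j,\alpha}|\zeta|^{-j}|\xi|^{-|\alpha|}.
\]
It is bounded on $L^\kappa(\R^{n+1})$ by the Marcinkiewicz theorem
\cite[Chapter IV]{St}. Take $\chi_0,\chi\in C_c^\infty(\Omega)$ with $\chi=1$
near $\supp\chi_0$. From $\cM P=\p_t$, $\cM\p_t=\p_t-\cM Q$ and
$\chi_0(1-\chi)=0$ we get
\[
\chi_0\p_ty=\chi_0\cM(\chi Py)-\chi_0\cM Q(1-\chi)y+\chi_0\cM(1-\chi)Qy .
\]
The first term is in $L^\kappa$. For fixed $\zeta$, each of the symbols $a$ and
$(1+|\xi|^{2s})a$ is the sum of a bounded function supported in $|\xi|\le1$ and
an element of $S^{2s}_{1,0}(\R^n)$, with bounds independent of $\zeta$. By
pseudolocality, the corresponding operators, composed with $\chi_0$ on the left
and $1-\chi$ on the right, map $H^{-2s}(\R^n)$ to $L^2(\R^n)$ uniformly in
$\zeta$. Plancherel's theorem in time shows that the other two terms are in
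$L^2(\R^{n+1})$.
\end{proof}

\section{Well-posedness theory}\label{sec:wp}

\subsection{The unperturbed equation and the notion of solution}

Let
\[
\cW=\{v\in H^1(0,T;V)\,;\,\p_t^2v\in L^2(0,T;V^*)\}
\hookrightarrow C([0,T];V)\cap C^1([0,T];H).
\]
By the Aubin--Lions lemma, $\cW$ embeds compactly in $H^1(0,T;H)$. We use the
following result from \cite[Theorem 3.1]{Z24}, which is based on
\cite[Chapter XVIII]{DL}. For $h\in L^2(0,T;V^*)$ and $v_1\in H$ there is a
unique $v\in\cW$ with $Lv=h$ in $\Omega_T$, $v(0)=0$ and $\p_tv(0)=v_1$, and it
depends continuously on $(h,v_1)$. For $v_1=0$ we write $v=Gh$. By causality,
\begin{equation}\label{eq:energy}
\|Gh(t)\|_V\le C\|h\|_{L^2(0,t;V^*)} .
\end{equation}
The function $w=v+\p_tv$ solves the heat equation
\begin{equation}\label{eq:w}
\p_tw+Aw=h+\p_tv,\qquad w(0)=v_1 .
\end{equation}
If $h\in L^2(\Omega_T)$, then maximal regularity in Hilbert spaces gives
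\begin{equation}\label{eq:maxreg}
w-e^{-tA}v_1\in H^1(0,T;H)\cap C([0,T];V),
\end{equation}
with continuous dependence on $(h,v_1)$.

For an input $\varphi\in L^2(0,T;H^{2s}(\R^n))$ supported in $W_1$, define
\[
v_\varphi=-(1+\p_t)\,G\big(\fl\varphi|_{\Omega_T}\big).
\]
By \eqref{eq:maxreg}, $v_\varphi\in H^1(0,T;H)\cap C([0,T];V)$ depends
continuously on $\varphi$. If $\varphi\in\cI$, then $\p_t$ commutes with $G$ in
this formula, so
\begin{equation}\label{eq:K}
v_\varphi=GK\varphi,\qquad\text{where }K\varphi=-(1+\p_t)\fl\varphi|_{\Omega_T}.
\end{equation}

\begin{definition}\label{def:sol}
A function $u=\varphi+v$ solves \eqref{eq:main} on $[0,T]$ if $v\in H^1(0,T;H)$,
the function $F=f(\cdot,v,\p_tv)$ belongs to
$L^1(\Omega_T)\cap L^2(0,T;V^*)$, and
\[
v=v_\varphi-GF .
\]
A solution on $[0,T')$ is a solution on $[0,T'']$ for every $T''<T'$.
\end{definition}

Every solution satisfies $Lu+F=0$ in $\Omega_T$ in the sense of distributions,
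and $\cN u$ is a distribution on $(W_2)_T$. For $\varphi\in\cI$, formula
\eqref{eq:K} shows that $v\in\cW$ and that this is the notion of weak solution
used in \cite{Z24}.

Let $k\in\cW$ solve $Lk=0$ in $\Omega_T$ with $k(0)=0$ and
$\p_tk(0)=b|_\Omega$, and put $\beta=k+\p_tk$. Then $\beta\in C([0,T];H)$ and
$\beta(0)=b|_\Omega$. Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
v_{\theta g}(t)=-\int_0^t\theta(\sigma)\beta(t-\sigma)\,d\sigma .
\end{equation}
We measure solutions in a space $X$ and sources in a space $Z$, where
\[
(X,Z)=\begin{cases}(L^\infty(\Omega),L^\infty(\Omega))&\text{if $s$ is not exceptional},\\
(L^m(\Omega),L^{m'}(\Omega))&\text{if $s$ is exceptional}.\end{cases}
\]
The space $L^2(0,t;Z)$ is understood as a mixed norm space of measurable
functions.

\begin{lemma}\label{lem:bounds}
There is $C_0>0$ such that, for $0\le t\le T$,
\begin{equation}\label{eq:XZ}
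\|\beta(t)\|_X\le C_0,\qquad\|Gh(t)\|_X\le C\|h\|_{L^2(0,t;Z)} .
\end{equation}
If $s$ is not exceptional, $p\ge2$ and $p>1+n/2s$, then also
\begin{equation}\label{eq:Linf}
\|Gh\|_{L^\infty(\Omega_T)}+\|\p_tGh\|_{L^\infty(\Omega_T)}\le C\|h\|_{L^p(\Omega_T)} .
\end{equation}
\end{lemma}

\begin{proof}
If $s$ is exceptional, \eqref{eq:XZ} follows from \eqref{eq:energy},
\eqref{eq:maxreg}, Lemma~\ref{lem:heat} and $V\hookrightarrow L^m(\Omega)$. In
the other case, let $v$ and $w$ be as in \eqref{eq:w}. Then
$v(t)=\int_0^te^{\sigma-t}w(\sigma)\,d\sigma$ and
\begin{align*}
w(t)&=w_0(t)+\int_0^te^{-(t-\sigma)A}(w-v)(\sigma)\,d\sigma,\\
w_0(t)&=e^{-tA}v_1+\int_0^te^{-(t-\sigma)A}h(\sigma)\,d\sigma .
\end{align*}
This is a Volterra equation for $w$ in $C([0,T];H)$, solved by its Neumann
series. By \eqref{eq:heat} with $p=\infty$, the $j$-th term of the series is
bounded in $L^\infty(\Omega)$ by
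$\frac{(Ct)^j}{j!}\sup_{\sigma\le t}\|w_0(\sigma)\|_{L^\infty}$. Hence
$\|v(t)\|_{L^\infty}+\|w(t)\|_{L^\infty}\le C\sup_{\sigma\le t}\|w_0(\sigma)\|_{L^\infty}$.
Moreover,
\[
\|w_0(t)\|_{L^\infty}\le C\|v_1\|_{L^\infty}
+C\int_0^t(t-\sigma)^{-\frac n{2sp}}\|h(\sigma)\|_{L^p}\,d\sigma .
\]
The choice $p=\infty$ gives \eqref{eq:XZ}. H\"older's inequality gives
\eqref{eq:Linf}, because $p>1+n/2s$ means $\frac n{2sp}\,p'<1$.
\end{proof}

We construct solutions with the following form of Picard iteration.

\begin{lemma}\label{lem:picard}
Let $X_0$ be $V$ or $X$, and let $0<R\le\infty$. Let $\mathcal B$ be the set of
$z\in C([0,T'];H)$ for which $\sup_t\|z(t)\|_{X_0}$ is finite and at most $R$.
Suppose that $\Phi\colon\mathcal B\to C([0,T'];H)$ satisfies
\[
\|\Phi(0)(t)\|_{X_0}\le\delta(t),\qquad
\|\Phi(z)(t)-\Phi(\tilde z)(t)\|_{X_0}^2\le\int_0^t\gamma^2\|z-\tilde z\|_{X_0}^2\,d\sigma,
\]
where $\delta$ is finite and nondecreasing and $\gamma\in L^2(0,T')$. If
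$2\exp(\|\gamma\|_{L^2}^2)\,\delta(T')\le R$, then $\Phi$ has a unique fixed
point $z\in\mathcal B$, and
$\|z(t)\|_{X_0}\le2\exp(\|\gamma\|_{L^2}^2)\,\delta(t)$.
\end{lemma}

\begin{proof}
Let $z_0=0$ and $z_{j+1}=\Phi(z_j)$. As long as the iterates lie in
$\mathcal B$, induction gives
$\|z_{j+1}(t)-z_j(t)\|_{X_0}^2\le\delta(t)^2\big(\int_0^t\gamma^2\big)^j/j!$.
Since $\sum_jx^j/\sqrt{j!}\le2e^{x^2}$ for $x\ge0$, they stay in $\mathcal B$
and converge to a fixed point with the stated bound. Uniqueness follows from
Gronwall's inequality.
\end{proof}

\subsection{Linear perturbations}

\begin{proposition}\label{prop:linear}
Let $q\in L^2(0,T;L^p(\Omega))$ with $p>1$ and $p\ge n/2s$. For every
$\varphi\in L^2(0,T;H^{2s}(\R^n))$ supported in $W_1$, problem \eqref{eq:main}
with $f=qu$ has a unique solution $u=\varphi+v$. The map
$\varphi\mapsto v\in C([0,T];V)$ is linear and bounded, so $\Lambda_q\varphi$
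depends continuously on $\varphi$. Moreover, $qv\in L^\kappa(\Omega_T)$ for some
$\kappa\in(1,2)$.
\end{proposition}

\begin{proof}
We may assume $p<\infty$. Put $\kappa=2p/(p+1)$. Then
$V\hookrightarrow L^{\kappa'}(\Omega)$ and $1/\kappa=1/p+1/\kappa'$, so
\[
\|q(t)\phi\|_{V^*}\le C\|q(t)\phi\|_{L^\kappa}\le C\|q(t)\|_{L^p}\|\phi\|_V .
\]
By \eqref{eq:energy}, Lemma~\ref{lem:picard} applies to
$\Phi(z)=-G(q(v_\varphi+z))$ with $X_0=V$, $R=\infty$,
$\gamma(t)=C\|q(t)\|_{L^p}$ and
$\delta=C\|\gamma\|_{L^2}\sup_t\|v_\varphi(t)\|_V$. The solutions correspond
exactly to the fixed points through $v=v_\varphi+z$. All claims follow.
\end{proof}

\subsection{Nonlinear perturbations}\label{sec:wp-nonlinear}

Let $f\in\cL_\Gamma$. Using H\"older's inequality in the exceptional case, we
have
\begin{equation}\label{eq:lip}
\|f(\cdot,t,\phi)-f(\cdot,t,\psi)\|_Z\le CC_f\,\Gamma(R)\|\phi-\psi\|_X
\quad\text{if }\|\phi\|_X,\|\psi\|_X\le R .
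\end{equation}
By \eqref{eq:XZ} and Gronwall's inequality, there is at most one solution
$u=\varphi+v$ for which $\|v(t)\|_X$ is bounded on compact time intervals. We
define $\Lambda_f\varphi$ by means of this solution. Put
\[
\mu(t)=\sup_{0\le\sigma\le t}\|\beta(\sigma)-b\|_H .
\]
This function is bounded and nondecreasing, and $\mu(t)\to0$ as $t\to0$.

\begin{proposition}\label{prop:pulse}
For every $f\in\cL_\Gamma$ there is $C_1>0$ with the following property. Let
$0<T'\le T$ and let $\theta\in C^\infty([0,T'))$ vanish near $0$. Define
\begin{gather*}
\Theta(t)=\int_0^t\theta\,d\sigma,\qquad M(t)=\int_0^t|\theta|\,d\sigma,\qquad
\gamma=\Gamma(1+C_0M),\\
E(t)=C_1\exp\big(C_1\|\gamma\|^2_{L^2(0,T')}\big)\|\gamma M\|_{L^2(0,t)} .
\end{gather*}
If $\gamma\in L^2(0,T')$ and $E(T')\le1$, then the solution $u=\theta g+v$ exists
on $[0,T')$, and
\begin{equation}\label{eq:pulse}
\|v(t)+\Theta(t)b\|_H\le\int_0^t|\theta(\sigma)|\,\mu(t-\sigma)\,d\sigma+CE(t),
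\qquad0\le t<T' .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:duhamel} and \eqref{eq:XZ}, we have
$\|v_{\theta g}(t)\|_X\le C_0M(t)$, and $\|v_{\theta g}(t)+\Theta(t)b\|_H$ is
bounded by the integral in \eqref{eq:pulse}. Consider
$\Phi(z)=-Gf(\cdot,v_{\theta g}+z)$ for $\sup_t\|z(t)\|_X\le1$. The source is in
$L^2(0,T';Z)$, by \eqref{eq:lip} and $f(\cdot,0)=0$. By \eqref{eq:XZ} and
\eqref{eq:lip}, there is $c=c(f)$ such that $\Phi$ satisfies the two
inequalities in Lemma~\ref{lem:picard} with $c\gamma$ in place of $\gamma$ and
with $\delta(t)=cC_0\|\gamma M\|_{L^2(0,t)}$. Take $C_1=\max(c^2,2cC_0)$. The
lemma, with $R=1$, gives a fixed point with $\|z(t)\|_X\le E(t)$. Then
$v=v_{\theta g}+z$ has the stated properties.
\end{proof}

\section{Inverse problem for linear perturbations}\label{sec:linear}

\subsection{A measurement determines the solution}

The next lemma is the argument of \cite[Section 4.2]{Z24}. We will use it for
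nonlinear perturbations as well.

\begin{lemma}\label{lem:state}
Let $u_j=\varphi+v_j$ solve \eqref{eq:main} with $f=f_j$, $j=1,2$. If
$\cN u_1=\cN u_2$, then $v_1=v_2=:v$, and
$f_1(\cdot,v,\p_tv)=f_2(\cdot,v,\p_tv)$ a.e.\ in $\Omega_T$.
\end{lemma}

\begin{proof}
Let $F_j=f_j(\cdot,v_j,\p_tv_j)$ and $z=v_1-v_2=G(F_2-F_1)\in\cW$. For a.e.\
$t$, the function $w(t)=z(t)+\p_tz(t)\in V$ satisfies $w(t)=\fl w(t)=0$ in
$W_2$. The UCP gives $w=0$. Since $z(0)=0$, it follows that $z=0$, and then
$F_2-F_1=Lz=0$ in $\Omega_T$.
\end{proof}

\subsection{The zero set of a solution with rough input}

The following property is typical of Weierstrass type functions. We include the
proof for our choice of $\theta_*$.

\begin{lemma}\label{lem:rough}
If $y\in W^{1,1}_{\rm loc}((0,T))$, then the set $\{t\,;\,\theta_*(t)=y(t)\}$
has measure zero.
\end{lemma}

\begin{proof}
Write $\nu_k=2^{k^2}$, $a_k=k!/\nu_k$ and $h_k=\pi/\nu_k$. We have
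$h_k\sum_{j<k}a_j\nu_j=o(a_k)$ and $\sum_{j>k}a_j=o(a_k)$. Therefore, uniformly
in $t$,
\[
\theta_*(t+h_k)-\theta_*(t)=-2a_k\sin(\nu_kt)+o(a_k).
\]
Suppose that $\theta_*=y$ on a compact set $J\subset(0,T)$ of positive measure.
Let $J_k=J\cap(J-h_k)$, so that $|J\setminus J_k|\to0$. Then
\[
2\int_{J_k}|\sin(\nu_kt)|\,dt\le\frac1{a_k}\int_{J_k}|y(t+h_k)-y(t)|\,dt+o(1)
\le\frac{Ch_k}{a_k}+o(1)\to0 .
\]
This contradicts $\int_J\sin^2(\nu_kt)\,dt\to|J|/2$.
\end{proof}

\begin{proposition}\label{prop:zero}
Let $q$ be as in Proposition~\ref{prop:linear}, and let $u=\theta_*g+v$ be the
solution with input $\theta_*g$. Then $v\ne0$ a.e.\ in $\Omega_T$.
\end{proposition}

\begin{proof}
In the sense of distributions, $Lv=-(\theta_*+\theta_*')b-qv$ in $\Omega_T$.
Define
\[
y=v+\p_tv+\theta_*b\in L^2(\R^n_T).
\]
The terms containing $\theta_*'$ cancel in $(\p_t+\fl)y$, and we find
\[
(\p_t+\fl)y=\p_tv-qv-\theta_*b+\theta_*\fl b\quad\text{in }\Omega_T .
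\]
The right hand side is in $L^\kappa(\Omega_T)$ for some $\kappa\in(1,2)$. By
Lemmas~\ref{lem:interior} and \ref{lem:b}, for a.e.\ $x\in\Omega$ we have
\[
y(x,\cdot)\in W^{1,1}_{\rm loc}((0,T)),\qquad v(x,\cdot)\in H^1((0,T)),\qquad b(x)\neq0 .
\]
Fix such a point and let $J=\{t\,;\,v(x,t)=0\}$. The derivative of a Sobolev
function vanishes a.e.\ on its zero set. Hence $\theta_*=y(x,\cdot)/b(x)$ a.e.\
on $J$, and $|J|=0$ by Lemma~\ref{lem:rough}. Fubini's theorem completes the
proof.
\end{proof}

\subsection{Unique determination of linear perturbations}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $v[\theta]$ be the interior part of the solution with potential $q_1$ and
input $\theta g$. If the two measurements for this input agree, then
$(q_1-q_2)v[\theta]=0$ by Lemma~\ref{lem:state}. So (i) follows from
Proposition~\ref{prop:zero}.

For (ii), let $v_k=v[t^ke^{-1/t}]$, $k\ge0$. The map $\theta\mapsto v[\theta]$
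is linear and bounded from $L^2((0,T))$ to $L^2(\Omega_T)$. Hence
$\|v_k\|_{L^2}\le CT^k$ and
\[
v[e^{\lambda t-1/t}]=\sum_{k\ge0}\frac{\lambda^k}{k!}v_k .
\]
For a.e.\ $(x,t)$ the series is an entire function of $\lambda$. The functions
$t^ke^{-1/t}$ span a dense subspace of $L^2((0,T))$. So $v[\theta_*]$ vanishes
a.e.\ on the set where all $v_k$ vanish, and this set is null by
Proposition~\ref{prop:zero}. Thus, for a.e.\ $(x,t)$, the series has finitely
many zeros $\lambda$ in each bounded interval.

Let $Z_\lambda\subset\Omega_T$ be the zero set of the series for fixed
$\lambda$. If $|Z_\lambda|>0$ for uncountably many $\lambda\in\R$, then there is
a bounded sequence of distinct $\lambda_j$ with $\inf_j|Z_{\lambda_j}|>0$. The
points that lie in infinitely many $Z_{\lambda_j}$ then form a set of positive
measure, which is a contradiction. This proves (ii).
\end{proof}

\section{Inverse problem for nonlinear perturbations}\label{sec:nonlinear}

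\subsection{Runge approximation for the nonlinear equation}

\begin{theorem}[Nonlinear Runge approximation]\label{thm:runge}
Let $f$ satisfy Assumption~\ref{ass} and let $\Psi\in C_c^\infty(\Omega_T)$.
Then there are $\varphi_k\in\cI$ and solutions $u_k=\varphi_k+v_k$ of
\eqref{eq:main} on $[0,T]$ such that $v_k\to\Psi$ in $\cW$. In case (A), one
also has $(v_k,\p_tv_k)\to(\Psi,\p_t\Psi)$ in $L^\infty(\Omega_T)$.
\end{theorem}

\begin{proof}
Let $Y=L^p(\Omega_T)$ in case (A) and $Y=L^2(0,T;L^{m'}(\Omega))$ in case (B).
This space is separable and reflexive, and it embeds in $L^2(0,T;V^*)$. For
$0<\eps\le1$, the closed ball $B_\eps\subset Y$ of radius $\eps$ is convex,
compact and metrizable in the weak topology. For $h\in B_\eps$ put
\[
\mathcal F(h)=f\big(\cdot,\Psi+Gh,\p_t(\Psi+Gh)\big).
\]
We claim that for all small $\eps$ there are $h\in B_\eps$ and $\varphi\in\cI$
with
\begin{equation}\label{eq:fixed}
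h=K\varphi-L\Psi-\mathcal F(h)\quad\text{in }\Omega_T .
\end{equation}
Given this, $v=\Psi+Gh$ satisfies $v=GK\varphi-G\mathcal F(h)$. By \eqref{eq:K},
$\varphi+v$ is a solution. Since $\|Gh\|_\cW\le C\eps$, and since
\eqref{eq:Linf} holds in case (A), the theorem follows.

\emph{Step 1: $K(\cI)$ is dense in $Y$.} Let $\eta\in C_c^\infty((0,T))$ and
$\psi\in C_c^\infty(W_1)$. The function
$\varphi=-\psi(x)\int_0^te^{\sigma-t}\eta(\sigma)\,d\sigma$ belongs to $\cI$,
and $K\varphi=\eta\,\fl\psi|_\Omega$. By Lemma~\ref{lem:b}, such products span a
dense subspace of $Y$.

\emph{Step 2: splitting the nonlinearity.} For small $\eps$ we show that
$\mathcal F=\mathcal F_1+\mathcal F_2$, where
\begin{enumerate}[(a)]
\item $\mathcal F_1\colon B_\eps\to Y$ is continuous from the weak topology to
the norm topology;
\item $\mathcal F_2\colon B_\eps\to B_{\eps/2}$ is weakly continuous.
\end{enumerate}
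Let $h_k\rightharpoonup h$ in $B_\eps$. Then $Gh_k\to Gh$ in $H^1(0,T;H)$, by
compactness. So every subsequence has a further subsequence along which $Gh_k$
and $\p_tGh_k$ converge a.e.\ and have a common majorant in $L^2(\Omega_T)$.

In case (A), take $\mathcal F_1=\mathcal F$ and $\mathcal F_2=0$. By
\eqref{eq:Linf}, the arguments of $f$ are uniformly bounded. Then (a) follows by
dominated convergence.

In case (B), let $R=2\|\Psi\|_{L^\infty}$ and define
\[
f^{(1)}=\max\{-\bar f,\min\{f,\bar f\}\},\qquad
\bar f=c(x,t)+C_f(R^{m-1}+|\rho|),\qquad f^{(2)}=f-f^{(1)} .
\]
Let $\mathcal F_j$ be the map associated with $f^{(j)}$. Since
$|f^{(1)}|\le\bar f$ and $L^2(\Omega_T)\subset Y$, dominated convergence again
gives (a). Next, $|f^{(2)}|\le C_f(|\tau|^{m-1}-R^{m-1})_+$, and $|\Psi+Gh|>R$
implies $|\Psi+Gh|\le2|Gh|$. Hence
\[
\|\mathcal F_2(h)\|_Y\le C\|Gh\|_{L^\infty(0,T;L^m(\Omega))}^{m-1}\le C\eps^{m-1}.
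\]
This is at most $\eps/2$ for small $\eps$, because $m>2$. A bounded sequence in
$Y$ that converges a.e.\ converges weakly, so (b) holds.

\emph{Step 3: the fixed point.} Put $y(h)=L\Psi|_{\Omega_T}+\mathcal F_1(h)$. By
(a), the set $y(B_\eps)$ is compact in the norm of $Y$. By Step 1 it is covered
by finitely many open balls of radius $\eps/2$ with centers
$K\psi_1,\dots,K\psi_N$, where $\psi_i\in\cI$. Define
\[
\lambda_i(h)=\big(\eps/2-\|y(h)-K\psi_i\|_Y\big)_+,\qquad
\varphi(h)=\frac{\sum_i\lambda_i(h)\psi_i}{\sum_i\lambda_i(h)}\in\cI .
\]
The functions $\lambda_i$ are weakly continuous, and
$\|K\varphi(h)-y(h)\|_Y\le\eps/2$. Therefore
\[
h\mapsto K\varphi(h)-y(h)-\mathcal F_2(h)
\]
is a weakly continuous map of $B_\eps$ into itself. By the Schauder--Tychonoff
theorem it has a fixed point, which is a solution of \eqref{eq:fixed}.
\end{proof}

\subsection{Unique determination of general nonlinearities}

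\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $d=f_1-f_2$. Let $\Psi\in C_c^\infty(\Omega_T)$, and let $u_k=\varphi_k+v_k$
be given by Theorem~\ref{thm:runge} for $f_1$. Since
$(\varphi_k,\cN u_k)\in\mathcal C_{f_2}$, Lemma~\ref{lem:state} shows that
$d(\cdot,v_k,\p_tv_k)=0$ a.e. Along a subsequence, $(v_k,\p_tv_k)$ converges
a.e.\ to $(\Psi,\p_t\Psi)$. Hence $d(\cdot,\Psi,\p_t\Psi)=0$ a.e.

Let $\alpha,\rho\in\mathbb Q$. We may choose $\Psi=\alpha+\rho t$ on any
relatively compact open subset of $\Omega_T$. So, outside one null set of points
$(x,t)$, we have $d(x,t,\alpha+\rho t,\rho)=0$ for all rational $\alpha$ and
$\rho$. For each $t$, the pairs $(\alpha+\rho t,\rho)$ are dense in $\R^2$.
Continuity gives $d(x,t,\cdot,\cdot)=0$.
\end{proof}

\begin{remark}
Suppose that both problems are uniquely solvable on every interval $[0,T']$ with
$T'\le T$. Each $\varphi\in\cI$ agrees up to any time $T'<T$ with an element of
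$C_c^\infty((W_1)_T)$. Hence $\Lambda_{f_1}=\Lambda_{f_2}$ on
$C_c^\infty((W_1)_T)$ already implies $\mathcal C_{f_1}=\mathcal C_{f_2}$.
\end{remark}

\subsection{Unique determination from few measurements}

\begin{proof}[Proof of Theorem~\ref{thm:few}(i) and (ii)]
\emph{The signals.} Fix $t_0\in(0,T)$. Let $\ell\in C^\infty([0,T))$ be
nondecreasing, with $\ell=0$ on $[0,t_0]$ and $\ell(t)=e^{-1/(t-t_0)}$ for $t$
slightly larger than $t_0$. Put
\[
\Theta=\ell\sin(\log\ell),\qquad\theta=\Theta',
\]
where $\Theta=0$ on $[0,t_0]$. Then $\theta$ is smooth, $|\theta|\le2\ell'$, and
$\int_0^t|\theta|\le2\ell(t)$. For (i), take $\ell$ constant near $T$, so that
$\theta\in C_c^\infty((0,T))$. For (ii), let $\ell(t)\to\infty$ as $t\to T$, so
slowly that
\begin{equation}\label{eq:slow}
(1+2\ell)\,\Gamma(1+2\ell)\in L^2((0,T)).
\end{equation}
This is possible for every $\Gamma$. If $\Gamma$ has polynomial growth, one can
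take $\ell(t)=\log\frac1{T-t}$ near $T$. In case (i), \eqref{eq:slow} holds
trivially.

\emph{Existence.} Apply Proposition~\ref{prop:pulse} to the signal $\eps\theta$,
with $T'=T$ and $\eps C_0\le1$. Then $M\le2\eps\ell$ and
$\gamma\le\Gamma(1+2\ell)$, so $E(T)\le C\eps$ by \eqref{eq:slow}. Thus both
solutions exist on $[0,T)$ for small $\eps$. Fix such an $\eps$ for which
\eqref{eq:one} holds. By Lemma~\ref{lem:state}, the two solutions have the same
interior part $v$. For a.e.\ $x$, the function
$t\mapsto v(x,t)=\int_0^t\p_tv(x,\sigma)\,d\sigma$ is continuous on $[0,T)$, and
so
\begin{equation}\label{eq:range}
f_1(x,\cdot)=f_2(x,\cdot)\quad\text{on the interval }I_x=\{v(x,t)\,;\,0\le t<T\}.
\end{equation}

\emph{The interval $I_x$.} By \eqref{eq:pulse},
\[
\|v(t)+\eps\Theta(t)b\|_H\le C\int_{t_0}^t\ell'(\sigma)\mu(t-\sigma)\,d\sigma
+C\|\ell\,\Gamma(1+2\ell)\|_{L^2(t_0,t)} .
\]
As $t\downarrow t_0$, the right hand side is at most
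$C\ell(t)\big(\mu(t-t_0)+(t-t_0)^{1/2}\big)=o(\ell(t))$. In case (ii) it is also
$o(\ell(t))$ as $t\uparrow T$. Indeed, the second term is bounded,
$\ell(t)\to\infty$, and $\mu(t-\sigma)\le\mu(T-\sigma)$, which tends to $0$ as
$\sigma\to T$.

In either limit $|\log\ell|\to\infty$. So we can choose times $t_k^\pm$, tending
to $t_0$ in case (i) and to $T$ in case (ii), with
$\sin(\log\ell(t_k^\pm))=\mp1$. Then
\[
\frac{v(t_k^\pm)}{\ell(t_k^\pm)}\to\pm\eps b\quad\text{in }L^2(\Omega),
\]
and the convergence holds a.e.\ along subsequences. Recall that $b\ne0$ a.e. In
case (i) it follows that $v(x,\cdot)$ takes both signs for a.e.\ $x$, so $I_x$
is a neighborhood of $0$. In case (ii) it follows that $v(x,\cdot)$ is unbounded
above and below, so $I_x=\R$. Now \eqref{eq:range} gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}(iii)]
For $N\in\N$ and $0\le j<N$, let $I_{N,j}=(jT/N,(j+1)T/N)$. Choose a smooth
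function $\eta_{N,j}\ge0$ with integral $1$ and compact support in
$(jT/N,\,jT/N+T/N^2)$. Our signals are $\lambda\eta_{N,j}$ with
$\lambda\in\mathbb Q$. They form a countable family.

Fix $\lambda$ and apply Proposition~\ref{prop:pulse} to $\lambda\eta_{N,j}$ with
$T'=(j+1)T/N$. We have $M\le|\lambda|$, and $M=0$ before the interval $I_{N,j}$.
Hence $E(T')\le CN^{-1/2}$, where $C$ does not depend on $N$ or $j$. For large
$N$, both solutions therefore exist on $[0,T')$ for every $j$. By
Lemma~\ref{lem:state} they have the same interior part $v_{N,j}$.

Define $V_N=v_{N,j}$ on $\Omega\times I_{N,j}$. Then
$f_1(\cdot,V_N)=f_2(\cdot,V_N)$ a.e.\ in $\Omega_T$. On $I_{N,j}$ we have
$|\Theta|\le|\lambda|$, and $\Theta=\lambda$ outside a subinterval of length
$T/N^2$. So \eqref{eq:pulse} gives
\[
\|V_N+\lambda b\|_{L^2(\Omega_T)}\le C\big(\mu(T/N)+N^{-1/2}\big)\to0 .
\]
Passing to a subsequence that converges a.e., we obtain
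$f_1(x,t,-\lambda b(x))=f_2(x,t,-\lambda b(x))$ for a.e.\ $(x,t)$ and all
$\lambda\in\mathbb Q$. Since $b\ne0$ a.e., the assertion follows by continuity.
\end{proof}

\begin{remark}\label{rem:Z2}
The nonlinearities in (Z2) belong to some class $\cL_\Gamma$, because
$|\p_\tau f|\lesssim|\tau|^r$ and $2s/(n-2s)\le m-2$ when $2s<n$. For the input
$\eps\theta g$ of Theorem~\ref{thm:few}(i), our construction gives
$\sup_t\|v(t)\|_X=O(\eps)$, and then $\|v\|_\cW=O(\eps)$ by \eqref{eq:lip}. So
our solution is the small solution of \cite{Z24}, and \eqref{eq:one} is one of
the identities assumed there. The restriction $r\le2$ disappears, and the degree
of homogeneity need not be known.
\end{remark}

\subsection{Sharpness of the number of measurements}

\begin{proposition}\label{prop:sharp}
Let $f\in\cL_\Gamma$, and let $u_j=\varphi_j+v_j$, $1\le j\le N$, be solutions of
\eqref{eq:main}, each on some time interval. Then there is
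$\tilde f\in\cL_\Gamma$, different from $f$, for which all $u_j$ are again
solutions. If $f$ is independent of $t$, $\varphi_j\in\cI$, and the solutions
exist on $[0,T]$, then $\tilde f$ can be chosen independent of $t$.
\end{proposition}

\begin{proof}
Extend each $v_j$ by zero beyond its time interval, and put
\[
\tilde f(x,t,\tau)=f(x,t,\tau)+\dist\big(\tau,\{0,v_1(x,t),\dots,v_N(x,t)\}\big).
\]
In the second situation $v_j\in H^1(0,T;H)$, so
$R(x)=\max_j\sup_t|v_j(x,t)|$ is finite a.e., and we take
$\tilde f(x,\tau)=f(x,\tau)+(|\tau|-R(x))_+$ instead. In both cases the added
term is $1$-Lipschitz in $\tau$, vanishes at $\tau=0$ and along every $v_j$, and
is positive for large $|\tau|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGR10} K.~Bogdan, T.~Grzywny and M.~Ryznar, \emph{Heat kernel estimates
for the fractional Laplacian with Dirichlet conditions}, Ann. Probab. 38 (2010),
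1901--1923.

\bibitem{BN23} J.~P. Borthagaray and R.~H. Nochetto, \emph{Besov regularity for
the Dirichlet integral fractional Laplacian in Lipschitz domains}, J. Funct.
Anal. 284 (2023), 109829.

\bibitem{CMR21} G.~Covi, K.~M\"onkk\"onen and J.~Railo, \emph{Unique continuation
property and Poincar\'e inequality for higher order fractional Laplacians with
applications in inverse problems}, Inverse Probl. Imaging 15 (2021), 641--681.

\bibitem{DL} R.~Dautray and J.-L. Lions, \emph{Mathematical Analysis and
Numerical Methods for Science and Technology}, Vol.~5, Springer, 1992.

\bibitem{Da95} E.~B. Davies, \emph{Uniformly elliptic operators with measurable
coefficients}, J. Funct. Anal. 132 (1995), 141--169.

\bibitem{FK} A.~Feizmohammadi and Y.~Kian, \emph{Global recovery of a
time-dependent coefficient for the wave equation from a single measurement},
arXiv:2002.11598.

\bibitem{FYZ} S.-R. Fu, Y.~Yu and P.~Zimmermann, \emph{The Calder\'on problem for
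third order nonlocal wave equations with time-dependent nonlinearities and
potentials}, arXiv:2411.08657.

\bibitem{GRSU20} T.~Ghosh, A.~R\"uland, M.~Salo and G.~Uhlmann, \emph{Uniqueness
and reconstruction for the fractional Calder\'on problem with a single
measurement}, J. Funct. Anal. 279 (2020), 108505.

\bibitem{GSU20} T.~Ghosh, M.~Salo and G.~Uhlmann, \emph{The Calder\'on problem
for the fractional Schr\"odinger equation}, Anal. PDE 13 (2020), 455--475.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators III}, Springer, 1985.

\bibitem{KLLY} Y.~Kian, Z.~Li, Y.~Liu and M.~Yamamoto, \emph{Unique determination
of several coefficients in a fractional diffusion(-wave) equation by a single
measurement}, arXiv:1907.02430.

\bibitem{KU26} Y.~Kian and G.~Uhlmann, \emph{Simultaneous recovery of various
time-dependent coefficients in a hyperbolic equation with space-time nonlocal
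attenuation}, arXiv:2609.33393.

\bibitem{KLW22} P.-Z. Kow, Y.-H. Lin and J.-N. Wang, \emph{The Calder\'on problem
for the fractional wave equation: uniqueness and optimal stability}, SIAM J.
Math. Anal. 54 (2022), 3379--3419.

\bibitem{KMS} P.-Z. Kow, S.~Ma and S.~K. Sahoo, \emph{An inverse problem for
semilinear equations involving the fractional Laplacian}, arXiv:2201.05407.

\bibitem{LL19} R.-Y. Lai and Y.-H. Lin, \emph{Global uniqueness for the
fractional semilinear Schr\"odinger equation}, arXiv:1710.07404.

\bibitem{LTZ1} Y.-H. Lin, T.~Tyni and P.~Zimmermann, \emph{Well-posedness and
inverse problems for semilinear nonlocal wave equations}, arXiv:2402.05877.

\bibitem{LTZ2} Y.-H. Lin, T.~Tyni and P.~Zimmermann, \emph{Optimal Runge
approximation for nonlocal wave equations and unique determination of
polyhomogeneous nonlinearities}, arXiv:2408.13869.

\bibitem{Na87} K.~Naito, \emph{Controllability of semilinear control systems
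dominated by the linear part}, SIAM J. Control Optim. 25 (1987), 715--722.

\bibitem{RS20} A.~R\"uland and M.~Salo, \emph{The fractional Calder\'on problem:
low regularity and stability}, Nonlinear Anal. 193 (2020), 111529.

\bibitem{SS} A.~S\'a Barreto and P.~Stefanov, \emph{Recovery of a general
nonlinearity in the semilinear wave equation}, arXiv:2107.08513.

\bibitem{Sa98} G.~Savar\'e, \emph{Regularity results for elliptic equations in
Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{St} E.~M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{WZ} M.~Warma and S.~Zamorano, \emph{Analysis of the controllability from
the exterior of strong damping nonlocal wave equations}, arXiv:1810.08060.

\bibitem{Z24} P.~Zimmermann, \emph{Calder\'on problem for nonlocal viscous wave
equations: Unique determination of linear and nonlinear perturbations},
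arXiv:2402.00650.

\bibitem{Zd} P.~Zimmermann, \emph{Optimal Runge approximation for damped nonlocal
wave equations and simultaneous determination results}, arXiv:2412.02046.

\bibitem{Z26a} P.~Zimmermann, \emph{Weakly viscous nonlocal wave equations:
forward theory, Lebesgue Runge approximation, and inverse problems},
arXiv:2611.04789.

\bibitem{Z26b} P.~Zimmermann, \emph{Space--time Runge approximation for weakly
viscous nonlocal waves and identification of coefficients}, arXiv:2611.04790.

\end{thebibliography}

\end{document}
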